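\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\UG}{\mathsf{U}\Gamma}
\newcommand{\tor}{\mathscr{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}

\title{The stable range for quotients of mapping class groups\\ by the Johnson subgroups}
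\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeman proved, without a stable range, that the quotients of mapping class groups by the $k$-th Johnson subgroups satisfy homological stability. We show that the genus needed in homological degree $i$ grows like $ki$. Rationally we determine the optimal slope up to an additive constant: for $k\ge7$ it lies between $(k-2)/4$ and $(k+13)/4$. Integrally, and with all of Zeman's twisted coefficients, we obtain the slope $\max(3,(k+1)/2)$.
\end{abstract}

\section{Introduction and statement of results}
Write $\Gamma_g$ for the mapping class group of an oriented surface of genus $g$ with one boundary component, $\pi_g$ for the fundamental group of the surface, and $H_g$ for its first homology. The $k$-th \emph{Johnson subgroup} $\tor_g(k)$ is the kernel of the action of $\Gamma_g$ on $\pi_g/\gamma_{k+1}(\pi_g)$. We put $\Gamma_g(k)\coloneqq\Gamma_g/\tor_g(k)$, so that $\Gamma_g(1)=\Sp(2g,\Z)$. Adding a handle induces maps
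\begin{equation}\label{eq:stab}
H_i(\Gamma_g(k);M_g)\longrightarrow H_i(\Gamma_{g+1}(k);M_{g+1}).
\end{equation}
Zeman \cite[Theorem A]{Ze} showed that they are isomorphisms for large $g$ whenever $M$ is \emph{good}, meaning that it comes from a functor of finite degree on the category $\SI$ of symplectic lattices. His argument uses a noetherian property and does not say how large $g$ must be. Our first result gives a range for all good modules.

\begin{mainthm}\label{thm:A}
Let $k\ge2$, and let $M$ be an $\SI$-module of degree $\le d$ from genus $g_0$. Put
\[b=\max(4k,d,g_0),\qquad s=\max\Bigl(3,\frac{k+1}{2}\Bigr).\]
Then \eqref{eq:stab} is surjective for $g\ge b+si$ and bijective for $g\ge b+s(i+1)$.
\end{mainthm}

The terminology is that of Definition~\ref{def:degree}. Every good module satisfies the hypothesis for some $d$ and $g_0$, and constant coefficients do so with $d=g_0=0$. Rationally the slope can be halved.

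\begin{mainthm}\label{thm:B}
Suppose in addition that each $M_g$ is a finite-dimensional algebraic representation of $\Sp_{2g}$ over $\Q$, for instance $M=\Q$. Then Theorem~\ref{thm:A} holds with $s=(k+13)/4$.
\end{mainthm}

The groups $\Gamma_g(k)$ interpolate between $\Sp(2g,\Z)$ and $\Gamma_g$, both of which stabilise with slope $3/2$ (see \cite{SW,HVW}). One might therefore hope for a range independent of $k$. No such range exists, and the coefficient $1/4$ in Theorem~\ref{thm:B} is optimal.

\begin{mainthm}\label{thm:C}
For all $k\ge7$ and $r\ge1$ there is some $g\ge(k-2)r-1$ such that $H_{4r}(\Gamma_g(k);\Q)\to H_{4r}(\Gamma_{g+1}(k);\Q)$ is not surjective.
\end{mainthm}

Let $g_\Q(i,k)$ be the least genus from which the rational homology is stable in all degrees $\le i$. For $k\ge7$ we obtain
\[(k-2)\Bigl\lfloor\frac i4\Bigr\rfloor\le g_\Q(i,k)\le\frac{k+13}{4}(i+1)+4k,\qquad\text{so that}\qquad\lim_{i,k\to\infty}\frac{g_\Q(i,k)}{ki}=\frac14.\]
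The integral range of Theorem~\ref{thm:A} is thus asymptotically within a factor of two of the best possible. We do not know whether torsion stabilises with slope $k/4+O(1)$.

The proof of Theorem~\ref{thm:A} keeps the spectral sequence argument of \cite{Ze}, which goes back to Szymik's work on automorphisms of free nilpotent groups \cite{Sz}. The difficulty is that the groups $\tor_g(j)/\tor_g(j+1)$ are not known integrally. Church and Putman \cite{CP} controlled them by noetherianity. Rationally they are representation stable by Patzt \cite{Pa1}, and they are described by graph complexes in the work of Kupers and Randal-Williams \cite{KRW} and of Naef and Willwacher \cite{NW}. We know of no explicit stable range for general $k$ in the literature. We show, using a theorem of Church and Ellenberg \cite{CE}, that after a shift by $4k$ these groups are filtered by polynomial functors of $H_g$.

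That argument only sees tensor degrees, and so cannot give Theorem~\ref{thm:B}. For this we keep the action of the Torelli group on the Malcev Lie algebra of $\tor_g(1)/\tor_g(k)$. The key Theorem~\ref{thm:generation} shows that, under this action, the shifts of the Lie algebra are generated in genus about $k/4$, although they consist of tensors of degree up to $k+1$. The counting in its proof was suggested by the graph complexes of \cite{KRW,NW}, but does not use their results.

\paragraph{Outline of paper}
Section~\ref{sec:modules} sets up a numerical invariant of coefficient systems which bounds the stable range and is additive under tensor products. Section~\ref{sec:derivations} is linear algebra, ending with Theorem~\ref{thm:generation}. Section~\ref{sec:quotients} applies both to the Johnson filtration. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:C} in Section~\ref{sec:unstable}.

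\subsection{Notation}
Lower central series start with $\gamma_1(G)=G$. All alternating forms are called $\omega$. The \emph{genus} of a symplectic space or lattice is half its rank. We write $T(W)$ and $L(W)$ for the tensor algebra and the free Lie algebra on $W$.

\section{Modules and their types}\label{sec:modules}
\subsection{The categories $\SI$ and $\UG$}
Let $A_g$ stand for either $\Sp(2g,\Z)$ or $\Gamma_g$. Under orthogonal sum or boundary connected sum, these groups form a braided monoidal groupoid. Quillen's construction \cite[\S1]{RWW} turns it into a monoidal category, called $\SI$ or $\UG$ respectively. The objects are the natural numbers, and the set of arrows $a\to g$ is $A_g/(1\times A_{g-a})$.

A \emph{module} is a functor from this category to abelian groups. Equivalently, it is a sequence of $A_g$-modules $M_g$ with equivariant maps $M_g\to M_{g+1}$, such that $1\times A_h$ fixes the image of $M_g$ in $M_{g+h}$. We evaluate $\SI$-modules on arbitrary symplectic lattices, and we also regard them as $\UG$-modules. The $H_g$ form a module $H$.

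There are exact functors of \emph{shift} and \emph{induction},
\[(\Sigma^aM)_g=M_{a+g},\qquad(\Ind^aM)_g=\Z A_g\otimes_{1\times A_{g-a}}M_{g-a}.\]
In the first, $A_g$ acts as $1\times A_g$. The second is the sum, over all arrows $\sigma:a\to g$, of the values of $M$ on the complement of $\sigma$. The module $P^a\coloneqq\Ind^a\Z$ is the principal projective on $a$.

An arrow $\sigma:p\to g$ consists of $p$ handles $\sigma_1,\dots,\sigma_p$. Returning one handle to the complement, with alternating signs, defines a differential on $K_p(M)\coloneqq\Ind^pM$, $p\ge0$. Up to reindexing, $K(M)$ is the central stability complex \cite{Pa2}. We have
\begin{equation}\label{eq:ind}
P^a\otimes M\cong\Ind^a\Sigma^aM,\qquad K(\Ind^aM)\cong\Ind^aK(M).
\end{equation}
The first is the projection formula. The second is obtained by sorting the arrows $p\oplus a\to g$ by their restriction to $a$.

Write $R_p(M)_g$ for the relative homology $H_p(A_g,A_{g-1};M_g,M_{g-1})$, and put
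\[h_p(M)\coloneqq\sup\{g\mid H_p(K(M))_g\ne0\}.\]
Thus $h_0(M)\le b$ means that $M$ is generated in genus $\le b$. For both categories,
\begin{equation}\label{eq:inputs}
h_p(\Z)\le2p,\qquad R_p(\Z)_g=0\quad\text{for }g>2p.
\end{equation}
Indeed, $K(\Z)_g$ is the augmented chain complex of the space of destabilisations, which is $\frac{g-3}{2}$-connected. See \cite[Theorem 4.1]{KL} for $\SI$, and \cite{HV} and \cite[\S5]{RWW} for $\UG$. The second statement is a weak form of untwisted stability, \cite[Theorem A]{SW} and \cite[Theorem A]{HVW}.

\subsection{The type of a module}
\begin{defn}
Let $b\ge0$ and $s\ge2$ be real numbers. A module $M$ has \emph{type $(b,s)$} if $h_p(M)\le b+sp$ for all $p\ge0$.
\end{defn}

Since $K$ is exact, the modules of a given type are closed under extensions, sums and summands. By \eqref{eq:ind} and \eqref{eq:inputs}, $P^a$ has type $(a,2)$.

\begin{lemma}\label{lem:type}
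Let $M$ have type $(b,s)$, and suppose that $M_g=0$ for $g<a_0$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $R_p(M)_g=0$ for $g>b+sp$.
\item Suppose that $F$ takes torsion-free values and that $\Sigma^aF$ has type $(b',s)$ for all $a\ge a_0$. Then $M\otimes F$ has type $(b+b',s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an exact sequence $0\to M'\to P\to M\to0$ in which $P$ is a sum of modules $P^a$ with $a_0\le a\le b$. We have $h_p(M')\le\max(h_p(P),h_{p+1}(M))$. So $M'$ has type $(b+s,s)$, and it also vanishes below $a_0$. Both claims now follow by induction on $p$, for all $M$ at once.

For (i), use the exact sequence $R_p(P)\to R_p(M)\to R_{p-1}(M')$ and Shapiro's isomorphism $R_p(P^a)_g\cong R_p(\Z)_{g-a}$. For (ii), use
\[h_p(M\otimes F)\le\max\bigl(h_p(P\otimes F),h_{p-1}(M'\otimes F)\bigr)\]
and the equality $h_p(P^a\otimes F)=a+h_p(\Sigma^aF)$, which comes from \eqref{eq:ind}.
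\end{proof}

\subsection{Modules of finite degree}
For an $\SI$-module $M$, let $\Ker M$ and $\Coker M$ be the kernel and cokernel of $M\to\Sigma M$.

\begin{defn}[cf.\ \cite{RWW}]\label{def:degree}
$M$ has \emph{degree $\le-1$ from genus $g_0$} if $M_g=0$ for $g\ge g_0$. For $d\ge0$, it has \emph{degree $\le d$ from genus $g_0$} if $(\Ker M)_g=0$ for $g\ge g_0$ and $\Coker M$ has degree $\le d-1$ from genus $g_0-1$.
\end{defn}

These conditions are preserved by shifts. The next lemma is essentially due to Miller, Patzt and Petersen \cite{MPP}; see also \cite{Pu}. We prove it in order to fix the constants. Let $M_{\ge a}\subset M$ be the submodule which agrees with $M$ in genus $\ge a$ and vanishes below.

\begin{lemma}\label{lem:degree}
Let $M$ have degree $\le d$ from genus $g_0$. Over either category, $h_p(M)\le\max(d,g_0)+2p$. Consequently $M_{\ge a}$ has type $(\max(a,d,g_0),2)$.
\end{lemma}
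\begin{proof}
We use induction on $d$, the case $d=-1$ being clear. Fix $p$ and $g>\max(d,g_0)+2p$. For $q\ge0$ consider the complex
\[F^q_n=\bigoplus_{\sigma:n\to g}M\bigl(\langle\sigma_{q+1},\dots,\sigma_n\rangle^\perp\bigr),\]
with complements taken in $H_g$ and faces induced by inclusions. Then $F^0=K(M)_g$. In degrees $\le p+1$ the complex $F^{p+1}$ agrees with $K(\Z)_g\otimes M_g$, so $H_p(F^{p+1})=0$.

The first $q+1$ faces vanish on the kernel and on the cokernel of $F^q\to F^{q+1}$. Sorting by $(\sigma_1,\dots,\sigma_{q+1})$, we see that these complexes are sums of copies of
\[K_{\bullet-q-1}(\Sigma^q\Ker M)_{g-q-1}\qquad\text{and}\qquad K_{\bullet-q-1}(\Sigma^q\Coker M)_{g-q-1}.\]
The first is zero in degree $p$. The second has no homology in degree $p+1$, by induction. Hence every $H_p(F^q)\to H_p(F^{q+1})$ is injective, and $H_p(F^0)=0$.

Finally, $K(M_{\ge a})_g$ and $K(M)_g$ have the same $p$-th homology when $g>a+p$.
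\end{proof}

For polynomial functors the degree can be halved. The basis used below is the one underlying the rank one stabilisation of Sierra and Wahl \cite{SW}.

\begin{lemma}\label{lem:poly}
Let $F$ be a functor from finitely generated free abelian groups to abelian groups which is polynomial of degree $\le d$ in the sense of Eilenberg and Mac Lane. Over either category, $F(H)$ has type $(\lceil d/2\rceil,3)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree}, $F(H)$ has type $(d,2)$, which settles $d\le1$. Let $d=2$. The form on $\Z^{2g}$ with $\omega(e_i,e_j)=1$ for all $i<j$ is unimodular, so $H_g$ has such a basis. For $g\ge1$ the group $F(H_g)$ is the sum of the $F(\langle e_i,e_j\rangle)$. Hence $h_0\le1$, while $h_p\le2+2p\le1+3p$ for $p\ge1$.

In particular all shifts of $H$ and of $H^{\otimes2}$ have type $(1,3)$. By Lemma~\ref{lem:type}(ii), $H^{\otimes d}$ has type $(\lceil d/2\rceil,3)$.

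In general, the $d$-th cross-effect of $F$ is multilinear. This gives a map to $F$ from a sum $P$ of $d$-th tensor powers, whose cokernel $F''$ has degree $<d$. The kernel $F'$ has degree $\le d$. Evaluating on $H$, we get $h_p(F)\le\max(h_p(P),h_{p-1}(F'),h_p(F''))$. Induction on $d$ and $p$ finishes the proof.
\end{proof}

\subsection{$\FI$-modules}
Let $\FI$ be the category of finite sets and injections. Permuting and including the standard hyperbolic planes makes every $\SI$-module an $\FI$-module. We write $F_\infty$ for the colimit of $F_0\to F_1\to\cdots$.

\begin{lemma}\label{lem:FI}
Let $F$ be an $\FI$-module generated in degrees $\le t$, and let $n\ge2t$. If $x\in F_\infty$ is fixed by all finitary permutations of $\{n+1,n+2,\dots\}$, then $x$ comes from $F_n$.
\end{lemma}
\begin{proof}
We use the following case of \cite[Theorem E]{CE}. If $F\subset F'$ are $\FI$-modules generated in degrees $\le t$, with injective structure maps, then $F_l\cap F'_{l-1}=F_{l-1}$ for all $l>2t$.

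Replacing each $F_l$ by its image in $F_\infty$, we may assume that the structure maps of $F$ are injective. Suppose $x\in F_{n+c}$, and let $F'(S)=F(S\sqcup C)$ for a set $C$ of size $c$. This shift is again generated in degrees $\le t$. Exchanging $\{n+1,\dots,n+c\}$ with $C$ fixes $x$, so $x\in F_{n+c}\cap F'_n$. Now apply the quoted result $c$ times.
\end{proof}

\section{Derivations of free Lie algebras}\label{sec:derivations}
In this section all vector spaces are over $\Q$, the space $W$ is symplectic of genus $g$, and $W'$ ranges over its proper symplectic subspaces.

\subsection{Words}
An element $u_1\wedge u_2\wedge u_3\in\Lambda^3W$ acts on $L(W)$ by the derivation
\begin{equation}\label{eq:der}
w\mapsto\omega(u_1,w)[u_2,u_3]+\omega(u_2,w)[u_3,u_1]+\omega(u_3,w)[u_1,u_2].
\end{equation}
It therefore acts on $T(W)^{\otimes m}$, which we grade by total degree.

\begin{prop}\label{prop:words}
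If $m\ge1$ and $4g>D+m+9$, then
\[\bigl(T(W)^{\otimes m}\bigr)_D=\Lambda^3W\cdot\bigl(T(W)^{\otimes m}\bigr)_{D-1}+\sum_{W'}\bigl(T(W')^{\otimes m}\bigr)_D.\]
\end{prop}
\begin{proof}
Suppose that a linear form $\phi\ne0$ kills the right-hand side. Put $n=2g$.

\emph{Step 1: an extremal component.} Given an ordered basis $e_1,\dots,e_n$ of $W$, a \emph{monomial} is an $m$-tuple of words in these letters. Its \emph{content} in $\mathbb N^n$ records how often each letter occurs. Let $\lambda$ be the lexicographically largest content of a monomial, in any basis, on which $\phi$ is non-zero. Then $\lambda_1\ge\dots\ge\lambda_n$.

Non-vanishing is a Zariski-open condition on the basis. By maximality, it is also unaffected by adding multiples of earlier letters to later ones. By the Gram--Schmidt process we may thus assume that $(e_1,e_2),(e_3,e_4),\dots$ are orthogonal hyperbolic pairs. Since $\phi$ kills the monomials in $e_1,\dots,e_{n-2}$, we have $\lambda_{n-1}\ge1$. Let $\phi_0$ be the form on $T(W)^{\otimes m}$ which agrees with $\phi$ on monomials of content $\lambda$ and kills all others.

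\emph{Step 2: symmetries of $\phi_0$.} The derivations $\delta$ of $L(W)$ with $\phi_0\delta=0$ form a Lie algebra $\fd$. Write $f\partial_y$ for the derivation sending the letter $y$ to $f$ and the other letters to zero. Write $y^*$ for the other letter in the pair of $y$.

If $z$ is a later letter than $y$, then $z\partial_y\in\fd$. Indeed, let $x$ be a monomial such that $z\partial_y(x)$ has content $\lambda$. The content of $x$ exceeds $\lambda$, so $\phi$ kills $x$ even after $y$ is replaced by $y+\epsilon z$. Take the coefficient of $\epsilon$. It follows in particular that $\phi_0$ is alternating in the letters of multiplicity one.

Now let $z$ lie in a later pair than $y$. Up to sign, $y\wedge y^*\wedge z$ acts as $\kappa\pm[y,y^*]\partial_{z^*}$, where
\[\kappa=[y,z]\partial_y+[y^*,z]\partial_{y^*}.\]
If $\kappa(x)$ has content $\lambda$, then $[y,y^*]\partial_{z^*}(x)$ has larger content. Hence $\kappa\in\fd$. If $f$ only involves pairs later than that of $y$, then $[f\partial_y,\kappa]=[f,z]\partial_y$. By induction on the degree of $f$,
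\begin{equation}\label{eq:tri}
f\partial_{e_{t+1}}\in\fd\qquad\text{for all }f\in L(e_{t+3},\dots,e_n).
\end{equation}

\emph{Step 3: counting gaps.} Cut the words of a monomial of content $\lambda$ at all occurrences of $e_1,\dots,e_t$. This leaves $m+\lambda_1+\dots+\lambda_t$ possibly empty words in the later letters, which we call the \emph{$t$-gaps}. We claim that for $0\le t\le n-4$, some monomial $x$ with $\phi_0(x)\ne0$ has at least $2t-5$ empty $t$-gaps.

This is trivial for $t=0$. Suppose that $x$ works for some $t\le n-5$, and put $y=e_{t+1}$ and $c=\lambda_{t+1}$. There are three cases.

(a) \emph{Some non-empty $t$-gap contains neither $e_{t+1}$ nor $e_{t+2}$.} Write $x[u]$ for the result of replacing this gap by $u$. By the Poincar\'e--Birkhoff--Witt theorem, the gap is a linear combination of powers $f^p$ with $p\ge1$ and $f\in L(e_{t+3},\dots,e_n)$. So $\phi_0(x[f^p])\ne0$ for one of them. All $c$ copies of $y$ lie outside the gap, so
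\[\phi_0\bigl(x[(y+f)^p]\bigr)=\phi_0(x[f^p])\ne0.\]
By \eqref{eq:tri}, $\phi_0$ is invariant under the automorphism $y\mapsto y-f$. Apply it to $x[(y+f)^p]$ and expand. We find a monomial, not killed by $\phi_0$, in which the empty gaps are still empty and our gap has become $y^p$. Cutting at $y$ creates at least $p+1\ge2$ new empty gaps.

(b) \emph{Case \textup{(a)} fails and $c\ge2$.} At most $2c$ of the $t$-gaps are non-empty, hence at most $3c$ of the $(t+1)$-gaps. So at least $1+c(t-2)$ of the latter are empty. This is at least $2t-3$ if $t\ge2$, and for $t\le1$ there is nothing to prove.

(c) \emph{$c=1$.} The $t$-gaps contain at least four letters altogether. Each occurs once, and $\phi_0$ is alternating in them. If two or more gaps are non-empty, the shortest misses at least two of these letters, and a permutation puts us in case (a). Otherwise we may permute the letters so that the only non-empty gap is $zz'yu$, with $z=e_{t+3}$ and $z'=e_{t+4}$. Applying $[z,z']\partial_y\in\fd$ to $x[yyu]$ then gives
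\[0=\phi_0\bigl(x[\,[z,z']yu+y[z,z']u\,]\bigr)=4\phi_0(x),\]
which is impossible.

This proves the claim. There are at most $m+D-3$ gaps when $t=n-4$, and one of them is non-empty. Hence $2(n-4)-5\le m+D-4$, that is $4g\le D+m+9$, a contradiction.
\end{proof}

\subsection{Trees}
Let $E$ carry an alternating form, possibly degenerate. For $j\ge1$, let $\fh_j(E)$ be spanned by trees with $j$ oriented trivalent vertices and $j+2$ leaves labelled by $E$, modulo multilinearity, antisymmetry and the Jacobi relation. The sum $\fh(E)$ is a graded Lie algebra: the bracket of two trees is the sum of all ways of gluing a leaf of one to a leaf of the other, weighted by $\omega$ (see \cite{GL}).

For $f_1,f_2,f_3\in L(E)$, let $(f_1,f_2,f_3)$ be the tree with these three \emph{branches} at a \emph{central vertex}. Bracketing with a \emph{tripod} $(u_1,u_2,u_3)\in\fh_1(E)=\Lambda^3E$ acts on the leaves by \eqref{eq:der}. Let $\fm(E)\subset\fh(E)$ be the subalgebra generated by the tripods, and put $\fm_0=0$. Both Lie algebras are functorial for form-preserving maps.

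\begin{lemma}\label{lem:tree}
Suppose that in a tree of degree $j$, leaves attached to different vertices have orthogonal labels, and that some symplectic subspace of genus $j-1$ is orthogonal to all the labels. Then the tree lies in $\fm_j(E)$.
\end{lemma}
\begin{proof}
Cut the $j-1$ inner edges, and label the two ends of each by its own hyperbolic pair from the given subspace. Bracket the resulting tripods in an order in which each is adjacent to an earlier one.
\end{proof}

Fix $j\ge1$ and a symplectic space $V$ of genus at least $4j+2$. Let $W_0$ denote $W$ with the zero form. The \emph{$V$-degree} of a tree is the number of its leaves labelled by $V$. The space $\fm_j(V\oplus W_0)$ is graded by $V$-degree. Derivations of $L(W)$, in particular those in \eqref{eq:der}, act on the Lie algebra $\fh(V\oplus W_0)$ by substitution into the $W$-leaves, preserving the $V$-degree.

\begin{prop}\label{prop:null}
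If $4g>j+14$, then
\[\fm_j(V\oplus W_0)\subset\Lambda^3W\cdot\fm_{j-1}(V\oplus W_0)+\sum_{W'}\fm_j(V\oplus W'_0).\]
\end{prop}
\begin{proof}
Put $T=T(W)$. The plan is to parametrise the elements of $V$-degree $r$ by at most $r+3$ copies of $T$, and then to apply Proposition~\ref{prop:words}.

\emph{Step 1: a normal form.} It suffices to treat a bracket of tripods $x=[t_j,[\dots,[t_2,t_1]]]$ in which each label lies in $V$ or in $W$. The right-hand side is $\Sp(V)$-invariant, so we may assume that the $V$-labels are \emph{distinct} members of a symplectic basis. Indeed, such tensors generate $V^{\otimes l}$ for $l\le3j$. To see this, replace one occurrence of a repeated letter $y$ by a letter $z$ from an unused pair. Apply the element of $\mathfrak{sp}(V)$ given by $z\mapsto y$, $y^*\mapsto\pm z^*$. This recovers the original tensor modulo tensors with more distinct letters.

When two dual letters lie on different tripods, call the one on the earlier tripod a \emph{tail} and the other a \emph{head}. Bracketing with $t_i$ glues one of its heads to the corresponding tail, in all possible ways. We may assume that every $t_i$ with $i>1$ has a head. If it has exactly one, the gluing is forced, and we carry it out in advance. This gives
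\[x=\pm[\theta_\nu,[\dots,[\theta_1,\theta_0]]].\]
Here $\theta_0$ is a tree with central vertex $t_1$, and the central vertices of $\theta_1,\dots,\theta_\nu$ are the tripods with two or three heads, in their original order. Each remaining head is attached to a central vertex, and its tail lies on an earlier tree.

A \emph{slot} is a $V$-leaf of some $\theta_i$ which is not a head. We make one exception: two dual leaves at a common vertex count as a single slot, namely their bracket, and as no slot if that vertex is central. Let $r$ be the $V$-degree of $x$. The $\theta_i$ have $r+2\nu$ leaves in $V$, of which at least $2\nu$ are heads. So there are at most $r$ slots.

\emph{Step 2: parameters.} Let $T$ act on $L(V\oplus W)$ by the adjoint action. By the Jacobi identity, a branch containing slots $y_1,\dots,y_l$ is a linear combination of elements $\bar f(u_1y_1,\dots,u_ly_l)$, with $\bar f$ a Lie monomial and $u_i\in T$. We may assume that each such branch has this form.

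We now treat the $u_i$ as parameters, together with the branches which lie in $L(W)$. For all homogeneous values of the parameters, $\theta_i$ lies in $\fm(V\oplus W_0)$ by Lemma~\ref{lem:tree}, as long as its degree is at most $j$.

The tree $\theta_0$ has at most three branches in $L(W)$. Any other tree with such a branch has the form $\theta=(v,v',f)$, with heads $v,v'$ and $f\in L(W)$. Call it \emph{terminal}. A terminal tree commutes with all later trees, so we may bracket with the terminal trees last.

\emph{Step 3: terminal trees need no parameter.} Let $y,y'$ be the tails of a terminal tree $\theta=(v,v',f)$, with signs chosen so that $\omega(v,y)=\omega(v',y')=1$. Put $U=\langle v,y,v',y'\rangle$, which is orthogonal to all other labels. In each term of the bracket of the non-terminal trees, the decorated slots $uy$ and $u'y'$ occur exactly once. Bracketing with $\theta$ substitutes for $uy\otimes u'y'$ the element
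\begin{equation}\label{eq:terminal}
uy\otimes u'fv-ufv'\otimes u'y'\in T^{\otimes2}\otimes U^{\otimes2}.
\end{equation}
Let $Z_\theta$ be spanned by all elements \eqref{eq:terminal} and by all $uz\otimes u'z'$ with $z,z'\in U$ and $\omega(z,z')=0$. The latter span $T^{\otimes2}\otimes\ker\omega$. Since $y\otimes v+v'\otimes y'\in\ker\omega$, the element \eqref{eq:terminal} is congruent modulo them to $(u\otimes u')\Delta(f)\otimes(y\otimes v)$, where $\Delta$ is the coproduct of $T$. Hence
\[Z_\theta=\bigl(T^{\otimes2}\otimes\ker\omega\bigr)\oplus\bigl(I\otimes(y\otimes v)\bigr),\qquad I=T^{\otimes2}\cdot\Delta(L(W)).\]
As in any Hopf algebra, $T^{\otimes2}=(T\otimes1)\Delta(T)$. So $I$ is the image of $T^{\otimes2}$ under
\[u\otimes u'\mapsto(u\otimes1)\Delta(u'-\varepsilon(u')),\]
where $\varepsilon$ is the counit. Thus $Z_\theta$ is a quotient of a sum of copies of $T^{\otimes2}$.

\emph{Step 4: conclusion.} Take the tensor product of one $Z_\theta$ for each terminal tree, one $T$ for each slot which is not the tail of a terminal tree, and one $L(W)$ for each branch of $\theta_0$ lying in $L(W)$. Substitution into the bracket of the non-terminal trees defines a linear map $\Theta$ from this space to $\fh(V\oplus W_0)$. The element $x$ is the image of an element of degree $D=j+2-r$.

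In degrees $\le D$, the image of $\Theta$ lies in $\fm(V\oplus W_0)$. Indeed, substituting \eqref{eq:terminal} amounts to bracketing with a terminal tree. Substituting $uz\otimes u'z'$ amounts to relabelling $y,y'$ as $z,z'$ before bracketing, which creates no new pairings.

The Poincar\'e--Birkhoff--Witt theorem gives a natural projection $T\to L(W)$. Hence the source of $\Theta$ is a quotient of a sum of copies of $T^{\otimes m}$, with $1\le m\le r+3$. All our maps preserve the $W$-degree, commute with derivations of $L(W)$, and are compatible with replacing $W$ by a subspace. Since $D+m\le j+5$, Proposition~\ref{prop:words} gives the result.
\end{proof}

\begin{thm}\label{thm:generation}
If $V$ has genus at least $4j+2$ and $4g>j+14$, then
\[\fm_j(V\oplus W)=[\Lambda^3W,\fm_{j-1}(V\oplus W)]+\sum_{W'}\fm_j(V\oplus W').\]
\end{thm}
\begin{proof}
Identify $\fh(V\oplus W)$ with $\fh(V\oplus W_0)$ as vector spaces. The \emph{leading term} $\bar x$ of $x$ is its component of lowest $V$-degree. We claim that the leading terms of elements of $\fm_j(V\oplus W)$ are exactly the homogeneous elements of $\fm_j(V\oplus W_0)$.

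One direction is clear: computing a bracket of tripods with the form on $W$ switched on only adds terms of higher $V$-degree. Conversely, let $x\in\fm_j(V\oplus W)$. For $\epsilon\in\Q$, the map
\[V\oplus W\to(V\oplus W)\oplus W_0,\qquad(v,w)\mapsto(v,w,\epsilon w),\]
preserves the form. The image of $x$ is a polynomial in $\epsilon$ whose top coefficient is $\bar x\in\fh_j(V\oplus W_0)$. So $\bar x$ lies in $\fm_j((V\oplus W)\oplus W_0)$. The $\FI$-module $l\mapsto\fm_j((H_l\otimes\Q)\oplus W_0)$ is generated in degrees $\le2j+1$, because in a non-zero bracket of basic tripods each new tripod shares a hyperbolic pair with the earlier ones. Lemma~\ref{lem:FI} now gives $\bar x\in\fm_j(V\oplus W_0)$.

By Proposition~\ref{prop:null} and the easy direction of the claim, $\bar x$ is also the leading term of an element of the right-hand side. Subtract this element and repeat.
\end{proof}

\section{Quotients of mapping class groups}\label{sec:quotients}
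\paragraph{Johnson homomorphisms}
Put $J_g(j)\coloneqq\tor_g(j)/\tor_g(j+1)$. These groups form an $\SI$-module $J(j)$, called $Q(j+1)$ in \cite{Ze}. The Johnson homomorphism embeds it in $H\otimes L_{j+1}(H)\subset H^{\otimes(j+2)}$. We have $\Gamma_g\cap\tor_{g'}(j)=\tor_g(j)$ for $g\le g'$, since $\pi_g$ is a retract of $\pi_{g'}$.

A tree defines an element of $H\otimes L(H)$ by summing, over its leaves, the label tensored with the remaining rooted tree. In these terms, Hain's theorem \cite{Ha} that the rational Johnson image is generated in degree one reads
\begin{equation}\label{eq:hain}
J_g(j)\otimes\Q=\fm_j(H_g\otimes\Q)\qquad(g\ge3),
\end{equation}
with commutators corresponding to brackets.

\paragraph{The integral structure}
The next two propositions replace the noetherian argument of \cite{Ze}.

\begin{prop}\label{prop:sat}
If $g\ge4j+2$, then $J_\infty(j)\cap H_g^{\otimes(j+2)}=J_g(j)$.
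\end{prop}
\begin{proof}
The groups $G_l=\tor_l(1)/\tor_l(j+1)$ are nilpotent of class $\le j$ and embed in their union $G_\infty$. The quotients $\gamma_r(G_l)/\gamma_{r+1}(G_l)$ form an $\SI$-module $\gr_rG$.

The Torelli group is generated by elements supported on homologically standard subsurfaces of genus $\le3$ with one boundary component \cite[\S4]{CP}. So $\gr_1G$ is generated in degrees $\le3$ as an $\FI$-module. Classes coming from disjoint sets of handles have disjointly supported representatives, so their bracket vanishes. Hence $\gr_rG$ is generated in degrees $\le2r+1$, as in \cite{CEP}.

Let $x\in G_\infty$ be centralised by all the groups $1\times\Gamma_h\subset\Gamma_{g+h}$. Suppose that $x\in\gamma_r(G_\infty)$ with $r\le j$. By Lemma~\ref{lem:FI}, its class in $\gr_rG_\infty$ is represented by some $y\in\gamma_r(G_g)$. Then $xy^{-1}$ lies in $\gamma_{r+1}(G_\infty)$ and is centralised by the same groups. By induction, $x\in G_g$. This applies to every $x\in J_\infty(j)\cap H_g^{\otimes(j+2)}$, and $G_g\cap J_\infty(j)=J_g(j)$.
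\end{proof}

\begin{prop}\label{prop:filtration}
If $a\ge4j+2$, then $\Sigma^aJ(j)$ has a finite filtration with quotients $X_r(H)$, where each $X_r$ is a polynomial functor of degree $\le j+2$ with values in finitely generated free abelian groups.
\end{prop}
\begin{proof}
Write $J=J(j)$ and $d=j+2$. For a symplectic lattice $W$, filter $J(H_a\oplus W)\subset(H_a\oplus W)^{\otimes d}$ by degree in $W$. The $r$-th quotient $X_r(W)$ consists of the components of degree $r$ of the elements of degree $\le r$. We show that every \emph{linear} map $\phi:W\to W_1$ of symplectic lattices carries $X_r(W)$ into $X_r(W_1)$. Passing to retracts, $X_r$ then extends to a subfunctor of $W\mapsto(H_a\oplus W)^{\otimes d}$ on all lattices, as required.

As in \cite{DV}, we make $\phi$ isometric by stabilising. Choose $\psi:W\to H_l$ with $\psi^*\omega=\omega-\phi^*\omega$. Let $x\in J(H_a\oplus W)$ have degree $\le r$, with component $\bar x$ in degree $r$. Its image under $1\oplus(\psi,\phi)$ is an element $x'\in J(H_{a+l}\oplus W_1)$ of $W_1$-degree $\le r$. The component of $x'$ in degree $r$ is $\phi(\bar x)$, which does not involve $H_l$.

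Let $J^{<r}$ denote the elements of $J$ of $W_1$-degree $<r$. The $\FI$-module
\[n\mapsto(H_n\oplus W_1)^{\otimes d}/J^{<r}(H_n\oplus W_1)\]
is generated in degrees $\le d$. The class of $x'$ in its colimit is fixed by the permutations of $\{a+1,a+2,\dots\}$. Since $a\ge2d$, Lemma~\ref{lem:FI} gives $x''\in(H_a\oplus W_1)^{\otimes d}$ with $x''-x'\in J^{<r}(H_\infty\oplus W_1)$. By Proposition~\ref{prop:sat}, $x''\in J(H_a\oplus W_1)$. Hence $\phi(\bar x)\in X_r(W_1)$.
\end{proof}

\paragraph{The Malcev Lie algebra}
Fix $k\ge2$. Let $N_g\coloneqq\tor_g(1)/\tor_g(k)$, a finitely generated torsion-free nilpotent group, and let $\fn_g$ be its rational Malcev Lie algebra. Conjugation makes $\fn$ a $\UG$-module. It is filtered with quotients $J(j)\otimes\Q$ for $1\le j<k$.

\begin{thm}\label{thm:malcev}
Let $s=(k+13)/4$. For every $a\ge4k$, the $\UG$-module $\Sigma^a\fn$ has type $(s,s)$.
\end{thm}
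\begin{proof}
Proposition~\ref{prop:filtration} and Lemma~\ref{lem:poly} give $h_p(\Sigma^a\fn)\le(k+2)/2+3p$. This is at most $s+sp$ when $p\ge1$. It remains to bound $h_0$.

Let $g>s$, and put $V=H_a\otimes\Q$ and $W=H_g\otimes\Q$. Let $X\subset\fn_{a+g}$ be spanned by the $(1\times\Gamma_g)$-translates of $\fn_{a+g-1}$. By \eqref{eq:hain}, its graded pieces are subspaces $\gr_jX\subset\fm_j(V\oplus W)$. They are invariant under $\Sp(2g,\Z)$, hence under $\Sp(W)$ by Zariski density. So they contain every $\fm_j(V\oplus W')$.

For $\gamma\in1\times\tor_g(1)$, the operator $\gamma-1$ induces the bracket with the Johnson image of $\gamma$. These images span $\Lambda^3W$, so $[\Lambda^3W,\gr_{j-1}X]\subset\gr_jX$. For $j<k$ we have $4g>j+14$. Theorem~\ref{thm:generation} and induction on $j$ show that $X=\fn_{a+g}$.
\end{proof}

\section{Homological stability for the groups $\Gamma_g(k)$}\label{sec:stability}
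Call a map on homology \emph{$n$-connected} if it is bijective in degrees $<n$ and surjective in degree $n$. Both theorems assert that stabilisation from $g$ to $g+1$ is $n$-connected whenever $g\ge b+sn$. Fix such $g$ and $n$. Since $g\ge4k$, we may replace $M$ by $M_{\ge4k}$, which has type $(b,2)$ by Lemma~\ref{lem:degree}.

We use the usual comparison principle. If a map of first quadrant spectral sequences is $n$-connected on the $E^2$-pages, with respect to total degree, then it is $n$-connected on the abutments.

\subsection{Integral coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider the extensions
\[0\to J_g(j)\to\Gamma_g(j+1)\to\Gamma_g(j)\to1.\]
For any $\SI$-module $M'$, their Lyndon--Hochschild--Serre spectral sequences have
\[E^2_{pq}=H_p\bigl(\Gamma_g(j);M'_g\otimes\Lambda^qJ_g(j)\bigr).\]
Apply the comparison principle for $j=k-1,\dots,1$. It then suffices to show, over $\SI$, that $R_p(M\otimes F)_{g+1}=0$ whenever
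\[F=\bigotimes_{j=1}^{k-1}\Lambda^{q_j}J(j),\qquad q=\sum_jq_j,\qquad p+q\le n.\]

Let $a\ge4k$. The filtrations of Proposition~\ref{prop:filtration} split as filtrations of abelian groups. They therefore induce a finite filtration of $\Sigma^aF$ whose quotients are polynomial functors of $H$ of degree $\le q(k+1)$. By Lemma~\ref{lem:poly}, $\Sigma^aF$ has type $(sq+\frac12,3)$. By Lemma~\ref{lem:type}(ii), $M\otimes F$ has type $(b+sq+\frac12,3)$. Since $g+1>b+sq+\frac12+3p$, Lemma~\ref{lem:type}(i) gives the required vanishing.
\end{proof}

\subsection{Rational coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first treat the larger groups $E_g\coloneqq\Gamma_g\ltimes N_g$, where $\Gamma_g$ acts by conjugation.

The polynomial cochains on the Malcev completion $\mathbf N_g$ map quasi-isomorphically both to $C^*(N_g;\Q)$ and to the Chevalley--Eilenberg cochains of $\fn_g$ \cite{No,Ho}. These maps are natural for all homomorphisms of nilpotent groups. Hence, naturally in $g$, the homology $H_*(E_g;M_g)$ is the hyperhomology of $\Gamma_g$ with coefficients in the complex $M_g\otimes\Lambda^\bullet\fn_g$.

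By Theorem~\ref{thm:malcev} and Lemma~\ref{lem:type}(ii), the $\UG$-module $M\otimes\fn^{\otimes q}$ has type $(b+sq,s)$. So does its summand $M\otimes\Lambda^q\fn$. Thus $R_p(M\otimes\Lambda^q\fn)_{g+1}=0$ for $p+q\le n$, and
\begin{equation}\label{eq:E}
H_*(E_g;M_g)\to H_*(E_{g+1};M_{g+1})\quad\text{is $n$-connected.}
\end{equation}

To descend to $\Gamma_g(k)$ we use Borel's theorem \cite{Bo}, in the range given by Tshishiku \cite[Theorem 2]{Ts}. For $g\ge3$ and $p<g$, the group $H^p(\Sp(2g,\Z);X)$ vanishes if $X$ is a non-trivial irreducible algebraic representation, and it is stable if $X=\Q$.

Let $\mathbf G_g$ be the Zariski closure of $\Gamma_g(k)$ in the automorphism group of the Malcev Lie algebra of $\pi_g/\gamma_{k+1}(\pi_g)$. The quotient $\mathbf G_g/\mathbf N_g$ is an extension of $\Sp_{2g}$ by a unipotent group, and it contains $\Sp(2g,\Z)$ as a dense subgroup. Since $H^1(\Sp(2g,\Z);-)$ vanishes on algebraic representations, that unipotent group is trivial. As $\Sp_{2g}$ is reductive, restriction identifies the algebraic group cohomology $H^q(\mathbf G_g;M_g^*)$ with
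\[I^q_g\coloneqq H^q(N_g;M_g^*)^{\Sp_{2g}}.\]
Multiplication is a homomorphism $E_g\to\Gamma_g(k)$ which is the identity on $N_g$. So this isomorphism factors as
\[H^q(\mathbf G_g;M_g^*)\to H^q(\Gamma_g(k);M_g^*)\to H^q(E_g;M_g^*)\to I^q_g.\]
All three maps commute with stabilisation. Hence $I^q_{g+1}\to I^q_g$ is a retract of the dual of \eqref{eq:E}. It is therefore bijective for $q<n$ and injective for $q=n$.

Finally, by Borel's theorem, the cohomology spectral sequence of $N_g\to\Gamma_g(k)\to\Sp(2g,\Z)$ with coefficients in $M_g^*$ has
\[E_2^{pq}=H^p(\Sp(2g,\Z);\Q)\otimes I^q_g\qquad(p<g),\]
naturally in $g$. As $n<g$, dualising and applying the comparison principle completes the proof.
\end{proof}

\section{Unstable classes}\label{sec:unstable}
A symplectic invariant which is alternating in $2l$ variables vanishes in genus less than $l$. This principle governs the invariants of the Lie algebra $\fh$, as studied by Morita, Sakasai and Suzuki \cite{MSS}. We apply it to powers of an extension class, and detect the result on an abelian cycle, as in \cite{Sa}.

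\begin{proof}[Proof of Theorem~\ref{thm:C}]
We work over $\Q$.

\emph{Step 1: a long hook.} The Schur functor $S_\mu$ with $\mu=(3,1^{k-3})$ occurs at least twice in $L_k$. Indeed, by the theorem of Kra\'skiewicz and Weyman \cite[Chapter 8]{Re}, its multiplicity is the number of standard tableaux of shape $\mu$ with major index $1$ modulo $k$. This is the number of pairs $1\le u<v\le k-1$ with $\binom k2-u-v\equiv1\pmod k$. For odd $k\ge7$ take $(1,k-2)$ and $(2,k-3)$. For even $k\ge8$ take $(k/2,k-1)$ and $(k/2+1,k-2)$.

By Pieri's rule, $S_\mu(E)\subset\Lambda^{k-2}E\otimes E^{\otimes2}$. Hence there are natural maps
\[\eta_1,\eta_2:E^{\otimes k}\to\Lambda^{k-2}E\otimes E^{\otimes2}\]
and elements $f_1,f_2\in L_k(\Q^k)$ with $\eta_i(f_j)=\delta_{ij}\xi$ for some $\xi\ne0$.

\emph{Step 2: the class.} Define a multilinear form $\Psi(z_1,\dots,z_{2r})$ on $H_g^{\otimes k}$ as follows. Apply $\eta_1$ to the odd-numbered arguments and $\eta_2$ to the even-numbered ones. Pair the $H_g^{\otimes2}$-factors of the arguments $2l-1$ and $2l$ using $\omega\otimes\omega$. Multiply all the exterior factors, and evaluate $\omega^{r(k-2)}$ on the product. The form $\Psi$ is $\Sp$-invariant and compatible with stabilisation. It vanishes when $g<r(k-2)$.

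Let $C:H_g^{\otimes(k+2)}\to H_g^{\otimes k}$ contract the first two factors, as in \cite{ES}. Let $e_g\in H^2(\Gamma_g(k);J_g(k))$ classify the extension $\Gamma_g(k+1)\to\Gamma_g(k)$. The classes
\[\alpha_g\coloneqq\Psi_*\bigl((C_*e_g)^{2r}\bigr)\in H^{4r}(\Gamma_g(k);\Q)\]
are compatible under restriction, and vanish for $g<r(k-2)$. It suffices to show that $\alpha_g\ne0$ for large $g$. For then the last $g$ with $\alpha_g=0$ satisfies $g\ge r(k-2)-1$, and restriction from $g+1$ to $g$ is not injective.

\emph{Step 3: the cycle.} Choose $r$ disjoint sets of $k$ handles. On the $l$-th set, with symplectic basis $a_i,b_i$, put
\[z_{2l-1}=f_1(a_1,\dots,a_k),\qquad z_{2l}=f_2(b_1,\dots,b_k).\]
Choose $2r$ further disjoint subsurfaces of genus two, with symplectic bases $p_l,q_l,c_l,c_l^*$. Let $y_l$ be a bounding pair map on the $l$-th of them, with Johnson image $\pm p_l\wedge q_l\wedge c_l$. For large $g$, Lemma~\ref{lem:tree} provides $x_l\in\tor_g(k-1)$ whose Johnson image is a non-zero multiple of $z_l$ with its root labelled by $c_l^*$.

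In $\Gamma_g(k+1)$, the only non-trivial commutators among these $4r$ elements are the $[y_l,x_l]\in J_g(k)$. They are non-zero multiples of the trees $(p_l,q_l,z_l)$. So our elements define a homomorphism $\Z^{4r}\to\Gamma_g(k)$, along which $e_g$ pulls back to this commutator pairing.

The letters of $z_l$ are orthogonal to one another and to $p_l,q_l$. Therefore
\[C(p_l,q_l,z_l)=C\bigl(p_l\otimes[q_l,z_l]+q_l\otimes[z_l,p_l]\bigr)=2z_l.\]
It follows that the value of $\alpha_g$ on the fundamental class of $\Z^{4r}$ is a non-zero multiple of
\[\sum_{\sigma}\Psi(z_{\sigma(1)},\dots,z_{\sigma(2r)}),\]
summed over all permutations $\sigma$. A term vanishes unless $\sigma$ permutes the ordered pairs $(2l-1,2l)$. The remaining $r!$ terms are equal. Each is a non-zero multiple of $\lVert\xi\rVert^{2r}$, for the standard inner product. Hence $\alpha_g\ne0$.
\end{proof}

\end{document}
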